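\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\title{Multipliers of a sequence of rational maps at all periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong proved that along a degenerating sequence of complex rational maps, either most multipliers of a fixed large period explode, or most of them stay bounded. We determine the distribution of the multipliers when the period tends to infinity at an arbitrary speed. The bounded alternative persists up to a threshold period $T$, possibly infinite, at which a compound Poisson law appears. The proportion of bounded characteristic exponents at period $l$ is asymptotically $e^{-l/T}$. We also find the asymptotics of the Lyapunov exponent, and we prove a dichotomy that is uniform on the moduli space, with optimal exponents.
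\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f=[P:Q]\in\Rat_d(\C)$ be a rational map of degree $d\ge2$, normalized so that the largest coefficient of $P$ and $Q$ has modulus $1$. Put $|\Res(f)|=|\Res(P,Q)|$, and let $|\res([f])|$ be the maximum of $|\Res|$ on the conjugacy class of $f$. The number
\[
R(f)=1+\log^+\frac1{|\res([f])|}
\]
measures how far out $f$ lies in the moduli space: a sequence $(f_n)$ degenerates exactly when $R(f_n)\to\infty$. We write $\mu_f$ for the equilibrium measure and $\chi_f\ge\frac12\log d$ for its Lyapunov exponent.

Let $\nu_{f,l}$ be the uniform probability measure on the $d^l+1$ fixed points of $f^l$, counted with multiplicity. The \emph{characteristic exponent} of such a point is
\[
\lambda(f,p)=\frac1l\log^+|(f^l)'(p)|.
\]

\medskip

Degeneration forces some multiplier to explode for quadratic maps~\cite{Mil93} and for polynomials~\cite{DM08}, but not in general~\cite{McM88,Luo22}. For meromorphic families, Favre and Rivera-Letelier~\cite{FRL25,Fav25} showed that either all characteristic exponents are uniformly bounded, or most of them explode.

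Gong~\cite{Gon25} treated arbitrary degenerating sequences. Fix a non-principal ultrafilter $\omega$, and set
\[
R_n=R(f_n),\qquad \chi=\lim_\omega \chi_{f_n}/R_n .
\]
In her dichotomy one first lets $n\to\infty$ along $\omega$, and then $l\to\infty$. If $\chi>0$, most periodic points satisfy $\lambda>\alpha R_n$, for any $\alpha<\chi/2$. If $\chi=0$, all but exponentially few have bounded $\lambda$. In the latter case the non-Archimedean limit of $(f_n)$ is a Bernoulli map, with slopes $\pm d_1,\dots,\pm d_k$ (see \S\ref{sec:annuli}). The number of scales at which multipliers of fixed period can explode is bounded in~\cite{Gon25}, and these scales are studied further in~\cite{FG26}.

Gong remarks that the $\omega$-big set on which her estimates hold may depend on $l$. So they leave open what a given $f_n$ does at large periods. The approximation formula of~\cite{GOV19} is uniform in $f$ and $l$, but it concerns only the average of the exponents.

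\medskip

Our first theorem describes the exponents for every choice of periods. For positive random variables, write $U_n\simeq V_n$ if they can be coupled so that $U_n/V_n\to1$ in probability along $\omega$.

\begin{thm}\label{thm:A}
Let $(f_n)$ be a degenerating sequence in $\Rat_d(\C)$. Given any sequence of periods $l_n\to\infty$, let $p_n$ be a random point with law $\nu_{f_n,l_n}$.
\begin{enumerate}
\item If $\chi>0$, then $\lambda(f_n,p_n)\simeq\chi R_n$.
\item If $\chi=0$, put $\chi_0=\sum_j\frac{d_j}d\log d_j$. There is a set of at most two indices $i$, with sequences $\delta_{i,n},T_{i,n}\to\infty$ and independent non-zero compound Poisson processes $X_i$ with positive integrable jumps, none of which depends on $(l_n)$, such that
\[
\lambda(f_n,p_n)\simeq\chi_0+\sum_i\frac{\delta_{i,n}}{l_n}\,X_i\Big(\frac{l_n}{T_{i,n}}\Big).
\]
Moreover, there are constants $D_i\in[2,d-2]$ such that, with $\kappa_i=\mathbb E\,X_i(1)$,
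\[
\chi_{f_n}\sim\chi_0+\sum_i\kappa_i\frac{\delta_{i,n}}{T_{i,n}},\qquad
T_{i,n}\asymp\Big(\frac{R_n}{\delta_{i,n}}\Big)^{\log(d/D_i)/\log D_i}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The substance of the theorem is case (2). There $f_n$ has an annulus of modulus $\asymp R_n$ that is almost backward invariant, and $\delta_{i,n}$ is the depth to which critical values penetrate it from one end. Both sequences $\delta_{i,n}$ and $T_{i,n}$ are explicit (\S\ref{sec:ends}). The jump law is obtained as a limit, and we do not give it in closed form. Gong's estimate for $\chi=0$ is recovered, uniformly in $l$, in Remark~\ref{rmk:gong}.
\end{rmk}

At arbitrary periods, the two alternatives of the dichotomy are the extreme cases of a single law.

\begin{thm}\label{thm:B}
For every degenerating sequence there are numbers $T_n\in[0,\infty]$ such that, for all $l_n\to\infty$,
\[
\lim_{C\to\infty}\lim_\omega\ \nu_{f_n,l_n}\{\lambda\le C\}=\exp\Big(-\lim_\omega\frac{l_n}{T_n}\Big).
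\]
One may take $T_n=0$ if $\chi>0$, and $T_n=\infty$ if $\lim_\omega\chi_{f_n}<\infty$. In all other cases $T_n$ is finite and tends to infinity along $\omega$.
\end{thm}

\begin{example}
Consider
\[
f_n(z)=\frac{z^2+\exp(n^{3/4})}{1+e^{-4n}z^4}.
\]
Here $\chi=0$, $T_n\asymp n^{1/4}$ and $\chi_{f_n}\asymp n^{1/2}$. Most exponents tend to $\log2$ when $l_n\ll n^{1/4}$, and most have size $n^{1/2}$ when $l_n\gg n^{1/4}$. When $l_n\asymp n^{1/4}$, a positive proportion is bounded and a positive proportion explodes. See Example~\ref{eg:one}.
\end{example}

The last theorem involves neither a sequence nor an ultrafilter. Put $\Theta(f)=R(f)/\chi_f$.

\begin{thm}\label{thm:C}
Let $d\ge4$ and $\varepsilon>0$. There is $C=C(d,\varepsilon)$ such that the following holds for all $f\in\Rat_d(\C)$ and all $l\ge C$.
\begin{enumerate}
\item If $l\ge C\,\Theta(f)^{1-\log2/\log d}$, then $\nu_{f,l}\{|\lambda-\chi_f|\le\varepsilon\chi_f\}\ge1-\varepsilon$.
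\item If $l\le C^{-1}\Theta(f)^{1-\log(d-2)/\log d}$, then $\nu_{f,l}\{\lambda<\log d\}\ge1-\varepsilon$.
\end{enumerate}
Both exponents are optimal in every degree $d\ge4$.
\end{thm}

In degrees $2$ and $3$ there are no Bernoulli maps, so $\Theta$ is bounded, and Proposition~\ref{prop:L1} gives the conclusion of (1) for all large $l$.

\medskip

The non-Archimedean limit does not see the numbers $\delta_{i,n}=o(R_n)$, so we use it only to find the annulus. We then work with the complex map. An invariant Jordan curve gives a Markov partition on which periodic points can be counted by Rouch\'e's theorem. An orbit visits an end of the annulus about once every $T_{i,n}$ steps, and with positive probability such a visit adds an amount of order $\delta_{i,n}$ to the logarithm of the multiplier. The mean of this amount is given by an analogue of Przytycki's formula for polynomials~\cite{Prz85}.

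The treatment of periodic points in \S\ref{sec:pot} rests on ideas from~\cite{Oku15,Prz93,GOV19}. The passage from mixing to a Poisson limit follows the usual scheme for rare events; see for instance~\cite{FFT13}.

\section{Potential theory and periodic points}\label{sec:pot}

We write $S_m\psi=\sum_{j<m}\psi\circ f^j$ and $[x]$ for the Dirac mass at $x$. We normalize $\Delta\log|z|=[0]$ on $\C$, and $\dist$ is the chordal distance. Critical points and preimages are counted with multiplicity.

\subsection{The Green kernel}
Let $R\ge1$ satisfy $-\log|\Res(f)|\le C_1R$, and put $\mu=\mu_f$, $\nu_l=\nu_{f,l}$. Constants in this section depend only on $d$ and $C_1$.

The function $g_0=\log\|(P,Q)\|-d\log\|\cdot\|$ on $\P^1$ is $O(R)$, and both $f$ and $g_0$ are $e^{CR}$-Lipschitz. Hence the potential $g=\sum_{j\ge0}d^{-j-1}g_0\circ f^j$ of $\mu$ relative to the Fubini--Study form is $O(R)$. Its oscillation on a disc of radius $e^{-CjR}$ is $O(Rd^{-j})$. Jensen's formula gives, after enlarging $C$,
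\begin{equation}\label{eq:holder}
\mu\big(B(x,e^{-CjR})\big)\le Cd^{-j}\qquad(x\in\P^1,\ j\ge1).
\end{equation}
Let $\Phi(x,y)=\log\dist(x,y)-g(x)-g(y)+\mathrm{const}$, normalized by $\int\Phi(\cdot,y)\,d\mu=0$. Then $\Phi=\log\dist+O(R)$ and $\Delta\Phi(\cdot,y)=[y]-\mu$. By \eqref{eq:holder}, $\|\Phi(\cdot,y)\|_{L^2(\mu)}\le CR$.

We use two identities (see~\cite{Oku15}):
\begin{equation}\label{eq:ident}
\Phi(f(x),y)=\sum_{f(y')=y}\Phi(x,y'),\qquad
\Phi(f^l(x),x)=\sum_{p\in\Fix(f^l)}\Phi(x,p).
\end{equation}
In each, the two sides have the same Laplacian, and in the first they both have mean zero. In the second they differ by a constant that is continuous in $f$. So we may assume that $f^l$ has a simple fixed point $p_0$ which is not a critical value of $f^l$. At each $x\in f^{-l}(p_0)\setminus\{p_0\}$, the constant equals $-\sum_{p\ne p_0}\Phi(x,p)$. The sum of these expressions over $x$ vanishes by the first identity, so the constant is zero.

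\subsection{A one-sided comparison}
By Fatou's theorem, at most $(2d-2)l$ fixed points of $f^l$ have a multiplier of modulus at most $1/2$. Call them \emph{omitted}. For $l$ large in terms of $d$, let $\nu_l'$ be the uniform probability measure on the other fixed points. It is $f$-invariant.

\begin{lemma}\label{lem:compare}
Let $\psi\colon\P^1\to(-\infty,+\infty]$ be continuous, with $\Delta\psi=\mathfrak m-a\mu-\sum_{c\in\Crit}a_c[c]$, where $\mathfrak m$ is a finite positive measure and $a,a_c\ge0$. Then
\[
\int\psi\,d\nu_l'\le\int\psi\,d\mu+C\|\mathfrak m\|\,l^2R\,d^{-l}.
\]
\end{lemma}

\begin{proof}
Let $u(x)$ be the sum of $\Phi(x,p)$ over the fixed points $p$ of $f^l$ that are not omitted. We have $\psi(p)-\int\psi\,d\mu=\int\Phi(\cdot,p)\,\Delta\psi$ and $\int u\,d\mu=0$. So it suffices to show that $u\le Cl^2R$ everywhere, and that $u\ge-Cl^2R$ on $\Crit$.

Choose a large $\Lambda=e^{ClR}$ that bounds the first two derivatives of $f^l$ in isometric charts on discs of radius $1/\Lambda$. Put $\varrho=\Lambda^{-3}$. If $p$ is omitted and $\dist(x,p)\le\varrho$, then $\dist(f^l(x),x)\asymp\dist(x,p)$. In particular the omitted points are $\varrho$-separated.

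By \eqref{eq:ident}, it follows that $u(x)=O(l^2R)$ within $\varrho/2$ of an omitted point, and that $u(x)=\log\dist(f^l(x),x)+O(l^2R)$ elsewhere. This gives the upper bound. If $c$ is critical and $\dist(f^l(c),c)\le\varrho/8$, then $f^l$ contracts $B(c,\varrho/4)$ into itself, so this disc contains an omitted point. This gives the lower bound.
\end{proof}

\begin{prop}\label{prop:L1}
For all $f\in\Rat_d(\C)$ and $l\ge1$, we have $\int|\lambda-\chi_f|\,d\nu_{f,l}\le C(d)R(f)/\sqrt l$.
\end{prop}

\begin{proof}
Conjugate so that $|\Res(f)|=|\res([f])|$, and take $R=R(f)$. Since $\lambda$ and $\chi_f$ are $O(R)$, we may assume that $l$ is large and work with $\nu_l'$.

Let $f^\#$ be the chordal derivative, and put $\hat\varphi=\sum_{c\in\Crit}\Phi(\cdot,c)$. Comparing Laplacians and means gives $\log f^\#-2g\circ f+2g=\chi_f+\hat\varphi$. Hence $\frac1l\log|(f^l)'(p)|=\chi_f+\frac1lS_l\hat\varphi(p)$.

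By \eqref{eq:ident},
\[
\int\hat\varphi\cdot\hat\varphi\circ f^j\,d\mu=d^{-j}\sum_c\int\Phi(\cdot,f^j(c))\,\hat\varphi\,d\mu=O(R^2d^{-j}),
\]
so $\|S_m\hat\varphi\|_{L^2(\mu)}\le CR\sqrt m$. Take $m=\lfloor l/2\rfloor$. Since $\Delta(S_m\hat\varphi)^+\ge-Cd^m\mu$, invariance, convexity and Lemma~\ref{lem:compare} give
\[
\int\Big(\frac{S_l\hat\varphi}l\Big)^+d\nu_l'\le\int\Big(\frac{S_m\hat\varphi}m\Big)^+d\nu_l'\le\frac{CR}{\sqrt l}.
\]
The same lemma applied to $-\hat\varphi$ gives $\int\hat\varphi\,d\nu_l'\ge-Cl^2Rd^{-l}$. We conclude using $|x|=2x^+-x$.
\end{proof}

\subsection{Inverse branches on annuli}
\begin{lemma}\label{lem:koebe}
Let $F$ be a rational map for which $0$ and $\infty$ are critical points. Suppose that $\{\alpha<\log|w|<\beta\}$ contains no critical value. Let $W$ be a component of its preimage, of degree $m$, and let $\iota\in\{0,\pm1\}$ be the winding number about $0$ of its core curve, oriented by $F$. Write the inverse of $F|_W$ as $z=e^{\xi(\zeta)}$, $w=e^\zeta$, with $\xi$ holomorphic on the strip $\alpha<\operatorname{Re}\zeta<\beta$.

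Then $\log|zF'(z)/F(z)|=-\log|\xi'(\zeta)|$. At distance $x\ge2$ from the boundary of the strip,
\[
|\xi'-\iota/m|\le C(m)e^{-x/m},\qquad|\xi''/\xi'|\le8 .
\]
\end{lemma}

\begin{proof}
On each unit disc in the strip, $z=e^\xi$ is univalent and omits $0$. Koebe's estimates give $|\xi'|\le4$ and $|z''/z'|\le4$ at the centre, hence $|\xi''/\xi'|\le8$. The function $\xi'$ is $2\pi im$-periodic with mean $\iota/m$. Estimating its other Fourier coefficients on the lines at distance $1$ from the boundary gives the first bound.
\end{proof}

\section{Bernoulli degenerations}

\subsection{From the limit map to annuli}\label{sec:annuli}
Suppose that $R_n\to\infty$ and $-\log|\Res(f_n)|=O(R_n)$. The coefficients of $f_n$ then define a map $f_\omega$ of degree $d$ over the complex Robinson field with absolute value $\lim_\omega|\cdot|^{1/R_n}$; see~\cite{FG25}.

This map is \emph{Bernoulli} if there is a segment $I=[a,b]$ in the Berkovich hyperbolic space with the following properties. Its preimage is a union of $k\ge2$ consecutive subsegments $I_1\ni a,\dots,I_k\ni b$ of $I$ with disjoint interiors. Each $I_j$ is mapped affinely onto $I$ with slope $\iota_jd_j$, where the signs $\iota_j$ alternate, the $d_j\ge2$ are integers, and $\sum d_j=d$.

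\begin{thm}[{\cite[Theorem 1.1, Corollary 6.9]{FG25}, \cite{FRL25}}]\label{thm:cited}
Let $(f_n)$ degenerate, with $|\Res(f_n)|=|\res([f_n])|$ and $R_n=R(f_n)$. Then $f_\omega$ has Lyapunov exponent $\chi$ and does not have potential good reduction. If $\chi=0$, it is Bernoulli.
\end{thm}

See also \cite[\S\S2.2, 2.4, 4.1]{Gon25}. From here until the end of \S\ref{sec:proofA}, we assume only that $R_n\to\infty$, that $-\log|\Res(f_n)|=O(R_n)$, and that $f_\omega$ is Bernoulli. We drop the index $n$. Limits are taken along $\omega$, and estimates hold for $\omega$-almost every $n$. Constants may depend on the sequence, but not on $n$ or $l$. Put
\[
t=\log|z|,\qquad\varphi=\log|zf'(z)/f(z)|,\qquad\theta=(d-2)/d .
\]
The \emph{width} of an annulus is measured in the variable $t$.

Conjugating by M\"obius maps of distortion $e^{O(R)}$, we may assume that $I$ is the skeleton of $\{1<|z|<e^\ell\}$, and we identify it with $[0,\ell]$. The preimage of this annulus under $f_\omega$ is the union of the open annuli with skeletons $I_j$, and these contain no zero or pole. Factor the numerator and denominator of $f$. For each $\eta>0$ we obtain
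\[
f(z)=c_jz^{\iota_jd_j}\big(1+O(e^{-\eta R/2})\big)
\]
when $t/R$ lies in $I_j$ at distance more than $\eta$ from its endpoints. These regions account for all $d$ preimages of any $w$ with $t(w)/R$ in a compact subset of $(0,\ell)$, for small $\eta$. So each critical value has $t\le o(R)$ or $t\ge\ell R-o(R)$.

The innermost and outermost preimages of a circle $|w|=\mathrm{const}$ in this range bound discs that are mapped properly, with degrees $d_1,d_k\ge2$. So there are critical points $c_0$ and $c_\infty$ with $t(c_0)\le o(R)$ and $t(c_\infty)\ge\ell R-o(R)$. Passing to the coordinate $(z-c_0)/(1-z/c_\infty)$ preserves all the above. We may therefore assume that \emph{$0$ and $\infty$ are critical points}.

Let $A$ be the largest annulus $\{\alpha<t<\beta\}$ that contains the circle $t=\ell R/2$ and no critical value. Its preimage consists of nested annuli $A_1,\dots,A_k$, of degrees $d_1,\dots,d_k$. By Lemma~\ref{lem:koebe}, there are affine maps $\sigma_j$ of slope $\iota_j/d_j$ such that
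\begin{equation}\label{eq:affine}
t(z)=\sigma_j\big(t(f(z))\big)+O(e^{-x/d}),\qquad\varphi(z)=\log d_j+O(e^{-x/d}),
\end{equation}
whenever $z\in A_j$ and $t(f(z))$ is at distance $x\ge C(d)$ from $\{\alpha,\beta\}$. After rescaling by $R$, the $\sigma_j$ converge to the inverse branches $I\to I_j$.

For an \emph{end} $e\in\{a,b\}$, let $e'=f_\omega(e)$ and let $\bar e$ be the other end. Put $d_a=d_1$ and $d_b=d_k$. The system $x_a=\sigma_1(x_{a'})$, $x_b=\sigma_k(x_{b'})$ has a unique solution, and $x_a=o(R)$, $x_b=\ell R+o(R)$. Rescale $z$ so that $x_a=0$, and put $L=x_b\asymp R$.

We use the local coordinates $z_a=z$ and $z_b=e^L/z$, centred at $o_a=0$ and $o_b=\infty$, and the \emph{heights} $h_e=\log|z_e|$. On the branch $A_1$ or $A_k$ belonging to $e$, \eqref{eq:affine} reads
\begin{equation}\label{eq:height}
h_e(z)=h_{e'}(f(z))/d_e+O(e^{-x/d}).
\end{equation}

\subsection{A Markov partition}
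Choose $j$ with $\iota_j=-1$, and let $t^*$ be the fixed point of $\sigma_j$. Then $\lim t^*/L\in(0,1)$.

\begin{lemma}
There is a Jordan curve $\gamma$, within $o(1)$ of the circle $t=t^*$, such that $f^{-1}(\gamma)\cap A_j=\gamma$.
\end{lemma}

\begin{proof}
The inverse branch $\xi$ of Lemma~\ref{lem:koebe} satisfies $\xi'=-1/d_j+o(1)$ on the strip $|\operatorname{Re}\zeta-t^*|\le1$. So it is an injective contraction of this strip, and $\xi(\zeta+2\pi id_j)=\xi(\zeta)-2\pi i$. Hence $\Gamma(x)=\lim_m\xi^m(t^*+i(-d_j)^mx)$ converges uniformly, and $\operatorname{Re}\Gamma=t^*+o(1)$. Moreover $\Gamma(x+2\pi)=\Gamma(x)+2\pi i$ and $\xi(\Gamma(-d_jx))=\Gamma(x)$.

If $\Gamma(x)=\Gamma(y)$, then $\Gamma((-d_j)^mx)=\Gamma((-d_j)^my)$ for all $m$. Since $\Gamma(x)-ix$ is bounded, this forces $x=y$. Take $\gamma=e^\Gamma$.
\end{proof}

Let $\Omega_e\ni o_e$ be the two sides of $\gamma$. The \emph{pieces of level $m$} are the components of $\P^1\setminus f^{-m}(\gamma)$. Each lies in a piece of level $m-1$ if $m\ge1$. Each is mapped properly by $f^m$ onto $\Omega_a$ or $\Omega_b$, with a degree that we call its degree. A function or a set \emph{has level $m$} if it is constant on, or is a union of, pieces of level $m$. Since $\mu(\gamma)=(d_j/d)\mu(\gamma)$, the curve $\gamma$ has measure zero.

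For fixed $q$, the set $f^{-q}(\gamma)$ consists of $k^q$ nested curves. They lie within $o(1)$ of the circles $t=\sigma_{j_1}\circ\dots\circ\sigma_{j_q}(t^*)$, and these values divided by $L$ have distinct limits in $(0,1)$. Therefore:
\begin{equation}\label{eq:pieces}
\parbox{0.8\textwidth}{the pieces of level $q\ge1$ are two discs and $k^q-1$ annuli of width at least $L/C_q$. Each has degree at most $2(d-2)^q$, hence measure at most $2\theta^q$.}
\end{equation}

\begin{lemma}\label{lem:markov}
Let $E$ be a set of level $m$. For every integer $u\ge0$, every Borel function $\psi\ge0$ and every $l\ge m$,
\begin{align}
\int_E\psi\circ f^{m+u}\,d\mu&=(1+O(\theta^u))\,\mu(E)\int\psi\,d\mu,\label{eq:mix}\\
\nu_l(E)&=(1+O(\theta^{l-m}))\,\mu(E)+O(\theta^l).\label{eq:count}
\end{align}
\end{lemma}

\begin{proof}
Let $M_{e_1e_2}$ be the number of preimages in $\Omega_{e_1}$ of a point of $\Omega_{e_2}$. When a point crosses $\gamma$ from $\Omega_a$ to $\Omega_b$, its $d_j$ preimages in $A_j$ cross in the opposite direction, and the others do not cross. So $M$ has column sums $d$, its second eigenvalue is $M_{aa}-M_{ab}=-d_j$, and $M_{ab},M_{ba}\ge d_j$.

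The vector $(\mu(\Omega_e))_e$ is an eigenvector for $d$. It follows that $\mu(\Omega_e)\ge1/d$ and $(M^u)_{e_1e_2}=d^u\mu(\Omega_{e_1})(1+O(\theta^u))$.

Let $U$ be a piece of level $m$ with $f^m(U)=\Omega_{e_1}$, so that $\mu(U)=d^{-m}\deg(U)\mu(\Omega_{e_1})$. The number of preimages in $U$ of a point of $\Omega_e$ under $f^{m+u}$ is
\begin{equation}\label{eq:preim}
\deg(U)(M^u)_{e_1e}=d^{m+u}\mu(U)(1+O(\theta^u)).
\end{equation}
Since $f^*\mu=d\mu$, this proves \eqref{eq:mix}.

Call a piece $V$ of level $l$ \emph{returning} if $V\subset f^l(V)$. If moreover $\overline V\cap\gamma=\emptyset$, then $V$ contains exactly $\deg(V)$ fixed points of $f^l$. This is Rouch\'e's theorem, after uniformizing the Jordan domain $f^l(V)$. The degrees of the returning pieces in $U\subset\Omega_e$ add up to \eqref{eq:preim} with $u=l-m$.

Only two pieces of level $l$ touch $\gamma$, and their degrees are $O(d_j^l)$. Indeed, for $l=2$ they are annuli in $A$, and those of level $l+1$ are the preimages in $A_j$ of those of level $l$. Taking $m=0$ shows that we have located all but $O(\theta^ld^l)$ fixed points. Now \eqref{eq:count} follows.
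\end{proof}

\subsection{The ends}\label{sec:ends}
The relation $e\sim e'$ divides the ends into \emph{classes}: two if both ends are fixed, and one otherwise. Fix a class. Let $D\in[2,d-2]$ be the geometric mean of the $d_e$ over the cycle of $e\mapsto e'$ that it contains. Its \emph{defect} is
\[
\delta=\max\big(\{1\}\cup\{h_e(v): e\text{ in the class},\ v\in\Omega_e\text{ a critical value}\}\big)=o(L).
\]

Let $E^e_m$ be the piece of level $m$ containing $o_e$. Put $y_0^a=t^*$, $y^b_0=L-t^*$ and $y^e_{m+1}=y^{e'}_m/d_e$, so that $y^e_m\asymp LD^{-m}$. Fix a large constant $K_0$. Let $N$ be the largest integer such that $y_N^e\ge K_0\delta$ for all $e$ in the class.

By \eqref{eq:height} and induction, for $1\le m\le N+1$ the piece $E^e_m$ is a Jordan disc bounded by a curve within $1$ of the circle $h_e=y^e_m$, and $f\colon E^e_m\to E^{e'}_{m-1}$ is proper of degree $d_e$. Define
\[
Z_m=\bigcup_{e\text{ in the class}}E_m^e,\qquad Z=Z_N,\qquad T=1/\mu(Z).
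\]
Then $\mu(Z_m)\asymp(D/d)^m$ for $m\le N$. With $s=\log(d/D)/\log D$, we get
\begin{equation}\label{eq:sizes}
D^N\asymp L/\delta,\qquad T\asymp(L/\delta)^s\to\infty,\qquad d^{-N}L\asymp\delta/T,\qquad N\asymp\log T .
\end{equation}
If $\delta\to\infty$, then \eqref{eq:height} also gives
\begin{equation}\label{eq:forward}
h_{e'}(f(z))=d_eh_e(z)+O(1)\qquad\text{for }z\in E_1^e\text{ with }h_e(z)\ge\delta .
\end{equation}

Write $\varphi_Z=\varphi\,\mathbf 1_{f^{-1}(Z)}$ and $\varphi=\varphi_0+\sum_Z\varphi_Z$, the sum being over the classes. For $K_0$ large, \eqref{eq:affine} gives $0\le\varphi_0<\log d$. We have $\chi_f=\int\varphi\,d\mu$, and $\log|(f^l)'(p)|=S_l\varphi(p)$ at every fixed point of $f^l$ with non-zero multiplier.

Applying \eqref{eq:count} to $Z_{\min(N,l)}$, and using the invariance of $\nu_l$, we obtain for all $l\ge1$
\begin{equation}\label{eq:visit}
\nu_l\{p:\text{the orbit of $p$ meets }Z\}\le l\,\nu_l(Z)\le Cl\,(1/T+\theta^l).
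\end{equation}

\begin{rmk}\label{rmk:gong}
Let $T_-\to\infty$ be the smallest $T$ over the classes. By \eqref{eq:visit}, on a single $\omega$-big set and for all $l$, at most $Cl\big(d^l/T_-+(d-2)^l\big)$ fixed points of $f^l$ have $\lambda\ge\log d$. Letting $n\to\infty$ with $l$ fixed gives Gong's estimate in the case $\chi=0$.
\end{rmk}

\begin{rmk}\label{rmk:scale}
Our assumptions force $R\asymp R(f)$. The bound $R(f)=O(R)$ is clear. Conversely, the discs $\{t<L/3\}$ and $\{t>2L/3\}$ have measure bounded below. In a coordinate realizing $|\res([f])|$, one of them has chordal diameter at most $e^{-L/C}$. So \eqref{eq:holder} gives $L=O(R(f))$.
\end{rmk}

\section{The Lyapunov exponent at the ends}

We fix a class and prove the following estimates.

\begin{prop}\label{prop:mean}
We have $\int|\varphi_Z|\,d\mu=O(\delta/T)$. If $\delta\to\infty$, then $\int\varphi_Z\,d\mu\asymp\delta/T$ and
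\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\lim_\omega\frac T\delta\int(|\varphi_Z|-K\delta)^+\,d\mu=0 .
\end{equation}
If $\lim l/T>0$, the first bound holds for $\nu_l'$ as well, and so does \eqref{eq:UI} when $\delta\to\infty$.
\end{prop}

\subsection{A product formula}
Let $\cV$ be the list of the $2d-2$ critical values, together with one more copy of $f(0)$ and one of $f(\infty)$. Put $\cV_e=\cV\cap\Omega_e$.

\begin{lemma}\label{lem:norm}
Each $\cV_e$ has $d$ elements, and
\begin{equation}\label{eq:norm}
\sum_{f(z)=w}\varphi(z)=\sum_{e=a,b}\ \sum_{v\in\cV_e}\log|1-v_e/w_e|+O(1).
\end{equation}
If $e$ is in the class and $w=f(z)\in E^e_N$, then
\begin{equation}\label{eq:pointwise}
-C\delta-\sum_{v\in\cV_e}\log^+\frac1{|w_e-v_e|}\ \le\ \varphi(z)\ \le\ C\delta+\log^+\frac1{|w_e|}.
\end{equation}
\end{lemma}

\begin{proof}
The rational function $H=zf'/f$ has divisor $[\Crit]+[0]+[\infty]-f^*([0]+[\infty])$. So $\prod_{f(z)=w}H(z)$ has divisor $[\cV]-d[0]-d[\infty]$. By Lemma~\ref{lem:koebe}, this product equals $\prod_j(\iota_jd_j)^{d_j}+o(1)$ on the circle $t=L/2$. Its winding number there is therefore zero, which gives $\#\cV_e=d$ and \eqref{eq:norm}.

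Suppose that $f(z)\in E_N^e$. By \eqref{eq:affine}, for $C$ large, each preimage of $\{y_N^e+1<h_e<y_N^e+C\}$ contains a round annulus of width greater than $\log3$. The disc of radius $|z|/2$ about $z$ cannot cross such an annulus, so it is mapped into $\{h_e\le y^e_N+C\}$. Cauchy's estimate gives $|z\,dw_e/dz|\le e^{C\delta}$, which is the upper bound. For the lower bound, subtract from \eqref{eq:norm} the upper bounds at the other $d-1$ preimages of $w$.
\end{proof}

\subsection{The Green function of the ends}
Put
\[
U_e(x)=\int\log|x_e-w_e|\,d\mu(w),\qquad\Psi_e(y)=\int_0^y\mu\{h_e<y'\}\,dy' .
\]
The function $\Psi_e$ is non-decreasing and $1$-Lipschitz. For fixed $\eta>0$ we have $\Psi_e(\eta L)\asymp L$, since $\{h_e<\eta L/2\}$ contains $E_q^e$ for some fixed $q$.

\begin{lemma}\label{lem:green}
There is a function $G$, equal to $U_e$ plus a constant on each $\Omega_e$, such that
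\[
G\circ f=d\,G+O(e^{-L/C})\ \text{ on }E_3^e,\qquad G=\Psi_e(h_e^+)+o(L)\ \text{ on }\Omega_e .
\]
\end{lemma}

\begin{proof}
Comparing Laplacians shows that $dU_e-U_{e'}\circ f$ is a constant plus $\sum_x\log|1-z_e/x_e|$, where $x$ runs over the preimages of $o_{\overline{e'}}$. These preimages lie outside $E_1^e$, and $y_3^e\le y_1^e/2$. So the sum is $O(e^{-L/C})$ on $E_3^e$. The linear map $(u_e)\mapsto(du_e-u_{e'})$ is invertible, so we can choose the constants in $G$ to obtain the first identity.

Let $x\in\Omega_e$ and $\varrho=\max(1,|x_e|)$. Then
\[
\big|\log|x_e-w_e|-\log\max(\varrho,|w_e|)\big|\le C+\log^+\frac{\varrho}{2|x_e-w_e|}.
\]
For each fixed $q$, the disc $\{|w_e-x_e|<\varrho/2\}$ meets at most two pieces of level $q$. By \eqref{eq:pieces} its measure is $o(1)$, uniformly in $x$. With \eqref{eq:holder}, the integral of the last term is at most $CjL\cdot o(1)+CLd^{-j}$ for every fixed $j$. So it is $o(L)$.

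Hence $G=u_e+\Psi_e(h_e^+)+o(L)$ on $\Omega_e$, for some constants $u_e$. The critical value $f(o_e)$ has height at most $o(L)$. Evaluating the first identity at $o_e$ gives $du_e-u_{e'}=o(L)$, and so $u_e=o(L)$.
\end{proof}

Iterating the first identity and using \eqref{eq:sizes}, we get, uniformly for $z\in Z$,
\begin{equation}\label{eq:G}
G(z)=d^{3-N}\,\Psi\big(h^+(f^{N-3}(z))\big)+o(\delta/T).
\end{equation}
Here $\Psi$ and $h$ refer to the side containing $f^{N-3}(z)$. In particular, $-o(\delta/T)\le G\le C\delta/T$ on $Z$.

\subsection{Proof of Proposition~\ref{prop:mean}}
\emph{Upper bounds for $\mu$.} Let $e$ be in the class, $v\in\cV_e\cup\{o_e\}$ and $0<\varrho\le1$. By Jensen's formula,
\[
J(v,\varrho):=\int\log^+\frac{\varrho}{|w_e-v_e|}\,d\mu(w)
\]
is the mean of $G-G(v)$ on the circle $|z_e-v_e|=\varrho$, which lies in $Z$. Hence $J(v,1)=O(\delta/T)$, and \eqref{eq:pointwise} gives $\int|\varphi_Z|\,d\mu=O(\delta/T)$.

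Suppose that $\delta\to\infty$. By \eqref{eq:pointwise}, the integral in \eqref{eq:UI} is at most $\sum_{e,v}J(v,\varrho)$, with $\varrho=\exp(-(K-C)\delta/(d+1))$. Fix an integer $u$, and let $|z_e-v_e|=\varrho$.

By Cauchy's estimate on $Z_{N-2}$, the derivative of $f$ in the local coordinates is at most $e^{C\delta}$ on the discs $\{h_e\le y_N^e+1\}$. So, if $K$ is large in terms of $u$, the orbits of $z$ and $v$ stay within distance $1$ until time $u$, or until one of them leaves $Z$. There are two cases.
\begin{itemize}
\item Both orbits stay in $Z$ up to time $u$. Then at time $N-3$ both lie in $Z_{u+3}$, where $h^+=O(LD^{-u})$.
\item One of them leaves $Z$ by time $u$. At that moment both heights exceed $\delta$, and they differ by $O(1)$. By \eqref{eq:forward}, at time $N-3$ they differ by $O(D^N)=o(L)$.
\end{itemize}
In both cases \eqref{eq:G} gives $|G(z)-G(v)|\le(CD^{-u}+o(1))\delta/T$. This proves \eqref{eq:UI}.

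\emph{The mean.} Integrate \eqref{eq:norm} over $Z$:
\[
\int\varphi_Z\,d\mu=\frac1d\sum_{e\text{ in the class}}\ \sum_{v\in\cV_e}\int_{E_N^e}\log|1-v_e/w_e|\,d\mu(w)+O(1/T).
\]
On $E^e_{m-1}\setminus E^e_m$, for $m\le N$, the integrand is $O(\exp(\delta-y^e_m))$, and the measure is $O((d/D)^{N-m}/T)$. Outside $\Omega_e$ the integrand is $O(e^{-L/C})$. So we may extend each integral to $\P^1$ at a cost of $O(1/T)$. It then equals $G(v)-G(o_e)$.

Since $\#\cV_e=d$, the terms $-dG(o_e)$ cancel against the extra terms $G(f(o_e))$, up to $O(e^{-L/C})$. We obtain
\begin{equation}\label{eq:przytycki}
\int\varphi_Z\,d\mu=\frac1d\sum_{c\in\Crit,\ f(c)\in Z}G(f(c))+O(1/T).
\end{equation}
Every term is at least $-o(\delta/T)$. If $\delta\to\infty$, some critical value $v$ has height $\delta$. By \eqref{eq:forward}, $f^{N-3}(v)$ has height $\asymp\delta D^N\asymp L$, so \eqref{eq:G} gives $G(v)\asymp\delta/T$. Thus $\int\varphi_Z\,d\mu\asymp\delta/T$.

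\emph{Upper bounds for $\nu_l'$.} For $K\ge C$, \eqref{eq:pointwise} gives $(|\varphi_Z|-K\delta)^+\le\psi_-+\psi_+\circ f$, where
\[
\psi_-=(-K\delta-\varphi)^+\mathbf 1_{f^{-1}(Z)},\qquad\psi_+=\sum_{e\text{ in the class}}\log^+\frac{e^{(C-K)\delta}}{|z_e|}.
\]
The function $\psi_-$ vanishes near the boundary of $f^{-1}(Z)$ and near the poles of $H$. Inside $f^{-1}(Z)$ it equals $\max(\varphi,-K\delta)-\varphi$. So the negative part of $\Delta\psi_-$ is carried by zeros of $H$, and that of $\Delta\psi_+$ by the points $o_e$. These are all critical points, and the masses are at most $2d$.

Lemma~\ref{lem:compare} therefore applies to $\psi_\pm$. Its error term is $o(\delta/T)$, because $R\asymp\delta T^{1/s}$ and $T=O(l)$. The bounds for $\nu_l'$ now follow from those for $\mu$ and for $J(o_e,\cdot)$, together with $\nu_l'(Z)=O(1/T)$. \qed

\section{Proof of the main results}

Let $l=l_n\to\infty$. We first treat $\varphi_0$.

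\begin{lemma}\label{lem:bulk}
We have $\int\varphi_0\,d\mu\to\chi_0$, and $S_l\varphi_0/l\to\chi_0$ in $\nu_l$-probability.
\end{lemma}

\begin{proof}
Fix $q$, and put $B=f^{-1}(E_q^a\cup E_q^b)$. Let $\psi$ equal $\log d_j$ on $A_j\setminus B$ for each $j$, and $0$ on $B$. It has level $q+1$ and $\mu$-mean $\chi_0+O(\theta^q)$. By \eqref{eq:affine}, $|\varphi_0-\psi|\le o(1)+C\mathbf 1_B$. The integral of this bound against $\mu$ or $\nu_l$ is $O(\theta^q)+o(1)$.

Let $m=\lfloor l-\sqrt l\rfloor$. By \eqref{eq:mix}, the $\mu$-variance of $S_m\psi$ is $O_q(m)$. By \eqref{eq:count}, its laws under $\mu$ and $\nu_l$ differ by $o(1)$ in total variation. Let $q\to\infty$.
\end{proof}

\subsection{Excursions}
Fix a class with $\delta\to\infty$. Let $\cE=f^{-1}(Z)\setminus Z$ be the set of \emph{entries}, and put $\cF=Z\setminus Z_{N+1}$. A point of $Z$ leaves $Z$ at the next step exactly when it lies in $\cF$.

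For $z\in\cE$, let $r=r(z)$ be the number of consecutive iterates $f(z),\dots,f^r(z)$ that lie in $Z$. Put
\[
Y(z)=S_r\varphi(z)=\log|z(f^r)'(z)/f^r(z)|,
\]
and $Y=0$ outside $\cE$. Each step inside $E_N^e$ multiplies measures by $d_e/d\le\theta$. So the points of $Z$ that stay in $Z$ for $u$ more steps have measure at most $2\theta^u/T$.

When $\lim l/T>0$, let $\nu^*$ be $\nu_l'$ conditioned on the orbits that are not contained in $Z$. It is invariant. By \eqref{eq:count}, it differs from $\nu_l$ by $o(1/T)$ in total variation. We have $S_l\varphi_Z=S_lY$ $\nu^*$-almost everywhere. For $\varpi=\mu$ or $\nu^*$, and $\psi$ vanishing outside $f^{-1}(Z)$, Kac's formula gives
\begin{equation}\label{eq:kac}
\int\psi\,d\varpi=\int_\cE S_r\psi\,d\varpi .
\end{equation}

Entries do not cluster. If $\cE$ and $\cE'$ are the entry sets of two classes, possibly the same, then
\begin{equation}\label{eq:pairs}
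\mu(\cE\cap f^{-j}(\cE'))\le\frac C{TT'}\qquad(j\ge1).
\end{equation}
Indeed, for $j\le N$ we have $f^j(\cE)\subset Z_1$, and $Z_1$ contains no entry of either class. For $j>N$, use \eqref{eq:mix}.

\begin{lemma}\label{lem:approx}
For each $\varepsilon>0$ there are constants $u$ and $C_\varepsilon$, a set $\cG\subset\cE$, and a function $\widetilde Y$ vanishing outside $\cG$, both of level $N+u$, such that:
\begin{enumerate}
\item $0\le\widetilde Y\le C_\varepsilon\delta$;
\item at each point of $\cG$, either $|Y|\le C_\varepsilon$ or $Y\ge\delta/C_\varepsilon$;
\item $\varpi(\cE\setminus\cG)\le\varepsilon/T$ and $\int|Y-\widetilde Y|\,d\varpi\le\varepsilon\delta/T$, for $\varpi=\mu$, and for $\varpi=\nu^*$ when $\lim l/T>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:mean}, choose $K\ge1$ with $\int(|\varphi_Z|-K\delta)^+d\varpi\le\varepsilon\delta/(4T)$. Put $\eta=\varepsilon/40$. Choose $r_0$ such that $\int_{\{r>r_0\}}r\,d\mu\le\varepsilon/(16KT)$.

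The map $f^N$ is an unbranched covering from each component of $\cF$ to a component of $Z_0\setminus Z_1$. It is affine on heights, up to an error $O(1)$ in the source. By \eqref{eq:pieces}, the pieces of level $N+q$ in $\cF$ are annuli, bounded by curves within $O(1)$ of circles. Their widths are at least $\delta/C_q$ and add up to $O(\delta)$. Their measures lie between $1/(C_qT)$ and $C\theta^q/T$.

Call such a piece \emph{good} if its width is at most $\eta\delta$, and the round annulus obtained by widening it by $\delta/(2C_q)$ on each side contains no critical value of $f^{r_0}$. At most $C(1/\eta+r_0)$ pieces are not good. Let $\cG$ be the set of entries with $r\le r_0$ and $f^r(z)$ in a good piece. It has level $N+q+r_0$, and for $q$ large
\[
\int_{\cE\setminus\cG}r\,d\mu\le\frac{\varepsilon}{8KT}.
\]
By \eqref{eq:kac}, the left side equals $\mu(f^{-1}(Z))-\int_\cG r\,d\mu$. By \eqref{eq:count}, replacing $\mu$ with $\nu^*$ changes this by $o(1/T)$. Using \eqref{eq:kac} again, we get for both measures
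\[
\int_{\cE\setminus\cG}|Y|\,d\varpi\le K\delta\int_{\cE\setminus\cG}r\,d\varpi+\int(|\varphi_Z|-K\delta)^+d\varpi\le\frac{\varepsilon\delta}{2T}.
\]

The set $\cG$ is a union of components $V$ of $f^{-r}(B)$, with $B$ good and $r\le r_0$. Apply Lemma~\ref{lem:koebe} to $f^r$ on the widened annulus. We have $Y=-\log|\xi'|$ on $V$, so $Y$ oscillates on $V$ by at most $8\eta\delta+O(d^{r_0})$.

If $\iota=\pm1$, then $Y=\log m+o(1)$ with $m\le d^{r_0}$, and we put $\widetilde Y=0$ on $V$. If $\iota=0$, then $|\xi'|\le e^{-\delta/C_\varepsilon}$, so $Y\ge\delta/C_\varepsilon$, and we put $\widetilde Y=\inf_VY$ on $V$. This gives (2) and (3). Finally, (1) follows from $\mu(V)\ge1/(C_\varepsilon T)$ and $\int|Y|\,d\mu=O(\delta/T)$.
\end{proof}

The measures $T\cdot(Y/\delta)_*(\mu|_\cE)$ have mass at most $1$, and Lemma~\ref{lem:approx} shows that they are uniformly integrable. They converge along $\omega$ to a measure $\Pi$, which is carried by $[0,\infty)$ because $\widetilde Y\ge0$. By \eqref{eq:kac} and Proposition~\ref{prop:mean},
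\begin{equation}\label{eq:kappa}
\kappa:=\int x\,d\Pi=\lim_\omega\frac T\delta\int\varphi_Z\,d\mu\in(0,\infty).
\end{equation}
Let $X$ be the compound Poisson process with L\'evy measure $\Pi|_{(0,\infty)}$, and put $\pi=\Pi((0,\infty))>0$. Thus $\mathbb E\,X(1)=\kappa$, and $X(\tau)=0$ with probability $e^{-\pi\tau}$.

\begin{lemma}\label{lem:poisson}
Let $W=S_l\varphi_Z(p)$, where $p$ has law $\nu_l$, and let $\tau=\lim l/T$.
\begin{enumerate}
\item If $\tau=0$, then $W=0$ with probability tending to $1$.
\item If $\tau=\infty$, then $WT/(l\delta)\to\kappa$ in probability.
\item If $0<\tau<\infty$, then $W/\delta\to X(\tau)$ in law, and
\[
\lim_{C\to\infty}\lim_\omega\nu_l\{C<|W|<\delta/C\}=0.
\]
If this case occurs for two classes, the convergence is joint and the limits are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:visit}. Assume that $\tau>0$, and fix $\varepsilon$. Put $N'=2N+u=O(\log T)$ and $m=l-N'$. Under $\nu^*$, the mean of $|W-S_m\widetilde Y|$ is at most $(\varepsilon+o(1))l\delta/T$. The function $S_m\widetilde Y$ has level $l-N$. By \eqref{eq:count}, its laws under $\nu^*$ and $\mu$ differ by $o(1)$ in total variation. So it suffices to study $S_m\widetilde Y$ under $\mu$, and then let $\varepsilon\to0$.

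Use \eqref{eq:pairs} for time differences below $N'$, and \eqref{eq:mix} for the others. They bound the variance of $S_m\widetilde Y$ by
\[
O_\varepsilon\big(l\delta^2(1/T+N'/T^2)\big)=O_\varepsilon(l\delta^2/T).
\]
Together with \eqref{eq:kappa}, this proves (2).

For (3), we treat together the one or two classes with $0<\tau_i<\infty$. Their $T_i$ are comparable, and we take for $N$ and $u$ the larger of their values. Given $\alpha_i\ge0$, put
\[
\psi=1-\exp\Big(-\sum_i\alpha_i\widetilde Y_i/\delta_i\Big),\qquad
P_m=\int\prod_{0\le j<m}(1-\psi\circ f^j)\,d\mu,
\]
with $P_m=1$ for $m\le0$. Let $\beta=\int\psi\,d\mu=O(1/T)$. By invariance,
\[
P_{m-1}-P_m=\int\psi\prod_{1\le j<m}(1-\psi\circ f^j)\,d\mu .
\]
By \eqref{eq:pairs}, deleting the factors with $j<N'$ changes this by $O(N'/T^2)$. By \eqref{eq:mix}, what remains is $\beta P_{m-N'}(1+O(\theta^N))$. Also $|P_{m-N'}-P_{m-1}|\le N'\beta$. Hence $P_m=(1-\beta)P_{m-1}+o(1/T)$ uniformly in $m$, and $P_m=(1-\beta)^m+o(1)$ for $m=O(T)$.

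The entry sets of different classes are disjoint. So for $m=l-N'$, Lemma~\ref{lem:approx} gives
\[
\lim_\omega m\beta=\sum_i\tau_i\int(1-e^{-\alpha_ix})\,d\Pi_i(x)+O(\varepsilon).
\]
This is the Laplace exponent of independent variables $X_i(\tau_i)$, up to $O(\varepsilon)$.

Finally, with probability $1-O(\varepsilon)$ the orbit of $p$ has at most $1/\varepsilon$ entries in one period, all of them in $\cG$. In that case Lemma~\ref{lem:approx}(2) gives $|W|\le C_\varepsilon/\varepsilon$ or $W\ge\delta/(2C_\varepsilon)$.
\end{proof}

\subsection{The limit law}\label{sec:proofA}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Case (1) follows from Proposition~\ref{prop:L1}. In case (2), Theorem~\ref{thm:cited} places us in the setting of \S\ref{sec:annuli}. The indices $i$ are the classes with $\delta\to\infty$.

A class with bounded $\delta$ contributes $o(l)$ to $S_l\varphi(p)$ in probability. This follows from \eqref{eq:visit} if $l/T\to0$, and from Proposition~\ref{prop:mean} otherwise.

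For the other classes, we claim that there is a coupling with independent processes $X$ such that
\[
W=(1+o(1))\,\delta X(l/T)+o(l)\quad\text{in probability.}
\]
If $\tau=0$, both $W$ and $X(l/T)$ vanish with probability tending to $1$. If $\tau=\infty$, use Lemma~\ref{lem:poisson}(2) and the law of large numbers for $X$. If $0<\tau<\infty$, Lemma~\ref{lem:poisson}(3) provides a coupling with $W/\delta-X(\tau)\to0$ in probability, and $X(l/T)=X(\tau)$ with probability tending to $1$. This proves the claim on the event $X(\tau)>0$. On the event $X(\tau)=0$ we have $W=o(\delta)$, so $W$ is bounded in probability by the same lemma.

Adding these contributions to that of Lemma~\ref{lem:bulk} gives the formula for $\lambda$. The formula for $\chi_f=\int\varphi\,d\mu$ follows from Lemma~\ref{lem:bulk}, Proposition~\ref{prop:mean} and \eqref{eq:kappa}. The formula for $T$ is \eqref{eq:sizes}.
\end{proof}

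\subsection{Threshold periods}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
The case $\chi>0$ is immediate. Suppose that $\chi=0$, and consider the term $(\delta_i/l)X_i(l/T_i)$, whose mean is $\kappa_i\delta_i/T_i$.

If $\delta_i/T_i$ is bounded, this term is bounded in probability. If $\delta_i/T_i\to\infty$, it vanishes with probability $e^{-\pi_il/T_i}$, and otherwise it tends to infinity in probability. By independence, the theorem holds with
\[
\frac1{T_n}=\sum_{i:\ \delta_i/T_i\to\infty}\frac{\pi_i}{T_{i,n}} .
\]
The sum is empty exactly when $\lim_\omega\chi_{f_n}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that one of the assertions fails. For each $n$, choose a counterexample $(f_n,l_n)$ with $C=n$. Pass to a subsequence on which $\Theta=\Theta(f_n)$ has a limit in $[0,\infty]$. If the limit is finite, then Proposition~\ref{prop:L1} gives the conclusion of (1), while the hypothesis of (2) fails for large $n$. So $\Theta\to\infty$. Then $(f_n)$ degenerates and $\chi=0$.

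Put $m_i=\delta_i/T_i$. By Theorem~\ref{thm:A}, $m_i=O(\chi_f)$ and
\begin{equation}\label{eq:T}
T_i\asymp(R/m_i)^{1-\log D_i/\log d}.
\end{equation}
Under the hypothesis of (2), the bound $D_i\le d-2$ gives $l/T_i\to0$ for every $i$. So $\lambda\to\chi_0\le\log(d-2)$ in probability, a contradiction.

Under the hypothesis of (1), the terms with $m_i=o(\chi_f)$ have mean $o(\chi_f)$. For the other terms, $m_i\asymp\chi_f$ and $D_i\ge2$ give $l/T_i\to\infty$, so the law of large numbers applies. Hence $\lambda\simeq\chi_0+\sum\kappa_im_i\sim\chi_f$, again a contradiction.

The optimality of the exponents is shown in Example~\ref{eg:one}.
\end{proof}

\section{Examples}

\begin{example}\label{eg:one}
Let $2\le D\le d-2$ and $1\le\delta_n=o(n)$. Consider
\[
f_n(z)=\frac{z^D+e^{\delta_n}}{1+e^{-dn}z^d}.
\]
At the scale $n$, the limit map has degree $d$ and acts on $\{t\ge0\}$ by $t\mapsto\min(Dt,\ d-(d-D)t)$. Since $D(d-D)\ge d$, both branches cover $I=[0,d/(d-D)]$, and their degrees add up to $d$. So the limit is Bernoulli, and $R(f_n)\asymp n$ by Remark~\ref{rmk:scale}. There is one class of ends, whose cycle has degree $D$, and $L=dn/(d-D)+o(1)$.

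The points $0$ and $\infty$ are critical, with values $e^{\delta_n}$ and $0$. The other $d$ critical points satisfy $e^{-dn}z^d=D/(d-D)+o(1)$, and their values have $t=Dn+O(1)\ge L-O(1)$. So the defect is $\delta_n+O(1)$. If $\delta_n\to\infty$, then with $s=\log(d/D)/\log D$,
\[
T\asymp(n/\delta_n)^s,\qquad\chi_{f_n}\asymp1+\delta_n^{1+s}n^{-s}.
\]
Taking $d=4$, $D=2$ and $\delta_n=n^{3/4}$ gives the example of the introduction.

Now take $\delta_n=n/\log n$ for $n\ge2$. Then $\chi_{f_n}\asymp\delta_n/T\to\infty$ and $\Theta(f_n)\to\infty$. By \eqref{eq:T}, $T\asymp\Theta(f_n)^{1-\log D/\log d}$. At the period $l=\lceil T\rceil$, a proportion $e^{-\pi}\in(0,1)$ of the exponents is bounded and the others explode, where $\pi$ is the jump rate of $X$. So for small $\varepsilon$ neither conclusion of Theorem~\ref{thm:C} holds at this period.

The choice $D=2$ shows that the exponent in (1) cannot be lowered. The choice $D=d-2$ shows that the exponent in (2) cannot be raised.
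\end{example}

\begin{example}
Two different thresholds can occur. Let $\delta_a,\delta_b\to\infty$ be $o(n)$, and consider the maps of degree $11$
\[
f_n(z)=\frac{(z^2+e^{\delta_a})(1+e^{-45n}z^9)}{(1+e^{-15n}z^5)(1+e^{\delta_b-36n}z^6)}.
\]
The limit at the scale $n$ is Bernoulli on $[0,6]$, with slopes $2,-3,6$, and both ends are fixed.

On the discs $|z_a|\le2$ and $|z_b|\le2$, the map equals $z_a^2+e^{\delta_a}$ and $z_b^6+e^{\delta_b}$ respectively, up to exponentially small errors. This accounts for six critical points. The other fourteen come from the rescaled limits $w^2/(1+w^5)$ at $t=3n$ and $(1+w^9)/w^3$ at $t=5n$, and their values have height $O(1)$. So the defects are $\delta_a+O(1)$ and $\delta_b+O(1)$.

Choose them so that $\delta_a/T_a\asymp(\log n)^2$ and $\delta_b/T_b\asymp\log n$. By \eqref{eq:T},
\[
T_b\asymp\Big(\frac n{\log n}\Big)^{1-\log6/\log11}\ll T_a\asymp\Big(\frac n{(\log n)^2}\Big)^{1-\log2/\log11}.
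\]
Most exponents are bounded for $l\ll T_b$. They have size $\log n$ for $T_b\ll l\ll T_a$, and size $(\log n)^2$ for $l\gg T_a$.
\end{example}

\end{document}
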